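\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[all]{xy}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\barA}{\overline{\cA}}
\newcommand{\barE}{\overline{\cE}}
\newcommand{\barM}{\overline{\cM}}
\newcommand{\barX}{\overline{\mathcal{X}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wNL}{\widetilde{\mathsf{NL}}}
\newcommand{\bNL}{\overline{\mathsf{NL}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\barH}{\overline{\mathsf{H}}}
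\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Noether-Lefschetz cycles and the Torelli map at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For curves of compact type, Greer and Lian identified the Torelli pullback of the $d$-elliptic cycle on $\cA_g$ with a Gromov-Witten virtual class. We extend the identity to all stable curves and to degenerate targets, answering their question. The closure of the cycle pulls back to the class given by log stable maps, with no boundary correction. We prove the same for target abelian varieties of any dimension and any curve class, for both the standard and the reduced virtual class.
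\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge2$ and $d\ge 1$, and let $\wNL_{g,d}\to\cA_g$ be the stack of degree $d$ homomorphisms from a principally polarized abelian variety (ppav) of dimension $g$ to an elliptic curve. Greer and Lian \cite[Theorems 1.1 and 1.2]{gl} proved that its base change along the pointed Torelli map $\Tor_1:\cM^{\ct}_{g,1}\to\cA_g$ is the space of stable maps $(C,p)\to(E,q)$ with $C$ of compact type and $E$ a smooth elliptic curve, and that
\begin{equation}\label{gl_identity}
\Tor_1^![\wNL_{g,d}]=q^![\cM^{\ct}_{g,1}(\cE,d)]^{\vir}.
\end{equation}
Here $q$ is the zero section of the universal elliptic curve $\cE$. They asked whether these two statements extend to some compactification of $\cA_g$. This paper answers both questions.

Call a toroidal compactification $\barA_g$ \emph{adapted} if the Torelli map extends to a morphism from $\barM_g$ to the smooth locus of the stack $\barA_g$. This is the condition under which the usual Gysin pullback along $\Tor_n:\barM_{g,n}\to\barA_g$ is available. The second Voronoi and perfect cone compactifications are adapted (Lemma \ref{saturated}). We fix any adapted $\barA_g$.

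Let $\bNL_{g,d}$ be the normalization of $\barA_g$ in $\wNL_{g,d}$. Its fundamental class pushes forward to the closure of the Noether-Lefschetz cycle. Let $\barM_{g,1}(\barE,d)$ be the space of log stable maps to the fibers of $\barE\to\barM_{1,1}$, and let $\barM^q_{g,1}(\barE,d)$ be the locus where the marked point maps to the origin.

\begin{thm}\label{thm_spaces}
The isomorphism of \cite[Theorem 1.1]{gl} extends to a proper, surjective, log \'etale morphism
\[
\rho:\barM^q_{g,1}(\barE,d)\to\barM_{g,1}\times_{\barA_g}\bNL_{g,d}
\]
to the ordinary fiber product. It is an isomorphism over the locus where the target is smooth, and it is an isomorphism everywhere if $d=1$. If $d\ge2$, then $\barM^q_{g,1}(\barE,d)\to\barM_{g,1}$ is not the base change of any stack over $\barM_g$.
\end{thm}

Thus, for $d\ge2$, no compactification receiving a Torelli map from $\barM_g$ gives a Cartesian diagram with log stable maps in the corner. The fiber product instead parametrizes maps to a logarithmic elliptic curve (Remark \ref{rem_logav}). The identity of classes, however, extends without change.

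\begin{thm}\label{thm_classes}
In $A_{2g-1}(\barM_{g,1}\times_{\barA_g}\bNL_{g,d})$, we have
\[
\Tor_1^![\bNL_{g,d}]=\rho_*\,q^![\barM_{g,1}(\barE,d)]^{\vir}.
\]
\end{thm}

We deduce this from a result for targets of any dimension $h\ge1$. Let $\barX\to\barA_h$ be a toroidal compactification of the universal ppav as in \S\ref{sec_target}. Let $\barM^q_{g,n}(\barX,d)$ be the space of degree $d$ log stable maps to its fibers sending the first marking to the origin. Let $\sH_{g,h,d}\to\cA_g\times\cA_h$ be the stack of degree $d$ homomorphisms, and let $\barH_{g,h,d}$ be the normalization of $\barA_g\times\barA_h$ in it. In general $\barH_{g,h,d}$ has excess dimension, measured by a vector bundle $\Ob$ (Proposition \ref{structure}). Correspondingly, the space of maps has a reduced class (Definition \ref{def_red}) in addition to its virtual class.

\begin{thm}\label{thm_general}
For all $h,n\ge1$ and $d\ge0$, there is a proper, surjective, log \'etale morphism
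\[
\rho:\barM^q_{g,n}(\barX,d)\to\barM_{g,n}\times_{\barA_g}\barH_{g,h,d},
\]
which is an isomorphism over $\cA_h$, and
\begin{align*}
\Tor_n^![\barH_{g,h,d}]&=\rho_*[\barM^q_{g,n}(\barX,d)]^{\red},\\
\Tor_n^!\big(\ctop(\Ob)\cap[\barH_{g,h,d}]\big)&=\rho_*[\barM^q_{g,n}(\barX,d)]^{\vir}.
\end{align*}
\end{thm}

The closest earlier extension of \eqref{gl_identity} is due to Feusi, Iribar L\'opez and Nesterov, and is reported in \cite[\S1.6]{ten}. For curves of compact type, it identifies $\Tor^![\cA_h\times\cA_{g-h}]$ with the reduced class of stable maps in the minimal curve class. Theorem \ref{thm_general} contains the pointed form of that result, and removes the restrictions on the source, the target and the curve class. Oberdieck \cite{ob} studies the Gromov-Witten classes of the universal ppav over $\cA_h$. In \cite[\S1.10]{ob}, he proposes their logarithmic extension and asks for natural compactifications of the virtual cycles of homomorphisms. Theorem \ref{thm_general} relates the two problems. We do not address the modularity questions raised there.

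The proof has three steps. First, $\barH_{g,h,d}$ is log smooth and represents morphisms of log Hodge structures. Second, a logarithmic form of Abel's theorem identifies its \emph{logarithmic} Torelli pullback with the space of log stable maps, up to subdivisions and roots. Third, the Torelli map to an adapted compactification is saturated, so the logarithmic pullback equals the ordinary one. The last step is the reason that no correction term appears.

Several ideas are borrowed. Closures of Hodge loci were studied with log Hodge theory in \cite{knu}. Our local equations resemble those for the double ramification cycle in \cite{holmes,mw}. Albanese properties of the log Jacobian appear in \cite[\S6.2]{iknu} over a log point, following Kajiwara, and in \cite{bc} for non-degenerate targets. We use Herr's log normal cone \cite{herr}, an invariance argument of the kind introduced by Abramovich and Wise \cite{aw}, and Siebert's observation \cite{siebert} that a virtual class depends only on the $K$-theory class of the obstruction theory.

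\subsection{Conventions}
We work over $\bC$, with rational Chow groups. Log structures $M_S$ are fine and saturated (fs), and $\overline M_S=M_S/\cO_S^*$. Toroidal embeddings carry their divisorial log structures, and marked points carry no log structure. We write $\times^{\fs}$ for fs fiber products. The \emph{cone} of a point $s\in S$ is $\sigma_s=\Hom(\overline M_{S,s},\bR_{\ge0})$. Artinian schemes are local with residue field $\bC$. We put $\be(x)=\exp(2\pi ix)$, applied entrywise. With $\bE_g,\bE_h$ the Hodge bundles, we set
\[
P=\barM_{g,n}\times\barA_h,\qquad W=\barA_g\times\barA_h,\qquad V=\bE_g^\vee\otimes\bE_h^\vee .
\]
Pullbacks of bundles are omitted from the notation.

\section{Log stable maps and virtual classes}

The goal of this section is to express the virtual class through a Segre class. This will spare us from comparing obstruction maps later.

\subsection{Log normal cones}

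Let $Z\to P$ be a log unramified morphism of Deligne-Mumford stacks, that is, one with $\Omega^{\log}_{Z/P}=0$. \'Etale locally, $Z$ is a strict closed subscheme of some $Y$ which is log \'etale over $P$. Indeed, embed $Z$ strictly in a log smooth $P$-scheme, and cut by equations of $Z$ whose differentials form a basis of the relative log differentials.

A $P$-morphism $Z_1\to Z_2\subset Y_2$ extends uniquely to the infinitesimal neighborhoods of $Z_1$ in $Y_1$. The normal cones $C_{Z/Y}$ therefore glue to a cone $\fC_Z$ over $Z$, functorial in $Z$ and of pure dimension $\dim P$. This is the log normal cone of \cite{herr}. It is also the normal cone of the map from $Z$ to Olsson's stack $\Log_P$ of fs log structures over $P$, because $Y\to\Log_P$ is \'etale \cite{olsson}. If $\fC_Z$ is a closed subcone of a vector bundle $F$, then by \cite[Example 4.1.8]{fulton},
\begin{equation}\label{segre}
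0_F^![\fC_Z]=\{c(F)\cap s(\fC_Z)\}_{\dim P-\operatorname{rk}F}.
\end{equation}

If $\rho:Z_1\to Z_2$ is log \'etale, then the chart criterion shows that locally $Z_1=Y_1\times_{Y_2}Z_2$ with $Y_1\to Y_2$ log \'etale. Hence $\fC_{Z_1}$ is a closed subcone of $\rho^*\fC_{Z_2}$.

\begin{defn}
Let $Q$ be a sharp fs monoid. A finite rational subdivision of its dual cone, together with the sublattice $k\cdot\Hom(Q,\bZ)$ for some $k\ge1$, defines a proper birational log \'etale map $\cT\to\Spec\bC[Q]$ from a toric Deligne-Mumford stack. A \emph{log alteration} $Z'\to Z$ is the fs base change of such a map along a log morphism $Z\to\Spec\bC[Q]$.
\end{defn}

\begin{lem}\label{invariance}
Let $Z,Z_1,Z_2$ be log unramified over $P$.
\begin{enumerate}[(a)]
\item Log alterations of $Z$ are proper and surjective.
\item Let $\rho:Z_1\to Z_2$ be a proper log \'etale $P$-morphism. Suppose that, \'etale locally on $Z_2$, there is a log alteration $Z_2'\to Z_2$ such that $Z_1'=Z_1\times^{\fs}_{Z_2}Z_2'\to Z_2'$ is an isomorphism. Then $\rho$ is surjective and $\rho_*s(\fC_{Z_1})=s(\fC_{Z_2})$.
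\end{enumerate}
\end{lem}

\begin{proof}
Let $Z'\to Z$ be a log alteration. Locally, $Z\to\Spec\bC[Q]$ extends to $Y$, and $Z'$ is the preimage of $Z$ in $Y'=Y\times^{\fs}_{\Spec\bC[Q]}\cT$. As $Y$ and $Y'$ are log smooth, the proper map $Y'\to Y$ is birational. This gives (a). By the proof of \cite[Proposition 4.2(a)]{fulton}, the map $\mathbb P(\fC_{Z'}\oplus1)\to\mathbb P(\fC_Z\oplus1)$ sends the fundamental cycle to the fundamental cycle.

Apply this to $Z_1'\to Z_1$ and to $Z_1'\cong Z_2'\to Z_2$. Equality of cycles can be checked \'etale locally, so $\mathbb P(\fC_{Z_1}\oplus1)\to\mathbb P(\fC_{Z_2}\oplus1)$ also preserves fundamental cycles. It is compatible with $\cO(1)$, and (b) follows from the projection formula.
\end{proof}

\subsection{The target family}\label{sec_target}

We recall the analytic charts of a toroidal compactification \cite{amrt,fc,namikawa}. Let $T_g=\Sym_g(\bC)/\Sym_g(\bZ)$ be the torus with coordinates $\be(\tau_{ij})$. Each point of $\barA_g$ has an \'etale chart $U$ which is a neighborhood of a point of the closed orbit of an affine toric variety $T_g(\sigma)$. For some $r$, the cone $\sigma$ consists of positive semidefinite matrices $N$ supported in the upper left $r\times r$ block, and this block is definite when $N$ is in the relative interior of $\sigma$. The entries of $\tau$ outside this block are holomorphic on $U$, and the lower right block of $\tau$ has positive definite imaginary part. The bundle $\bE_g^\vee$ is trivialized on $U$, and $d\tau$ identifies the log tangent bundle with $\Sym^2\bE_g^\vee$. For $\barA_h$ we use the notation $U',\sigma',r',N',\tau'$.

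We fix a projective toroidal compactification $\barX\to\barA_h$ of the universal family \cite[VI.1]{fc}. Over $U'$, it is given by a rational fan $\Delta$ with support
\[
|\Delta|=\{(N',N'v):N'\in\sigma',\ v\in\bR^h\}\subset\Sym_h(\bR)\times\bR^h .
\]
The fan is invariant under $(N',w)\mapsto(N',w+N'\lambda)$ for $\lambda\in\bZ^h$, and has finitely many orbits of cones. As usual, we require that $\sigma'\times\{0\}\in\Delta$. Let $\wt X$ be the preimage of $U'$ in the toric variety of $\Delta$, and let $y=(y_1,\dots,y_h)$ be the fiber coordinates. Then $\barX|_{U'}=\wt X/\bZ^h$, where $\lambda$ acts freely by $y\mapsto\be(\tau'\lambda)y$.

The forms $d\log y_j$ identify the relative log tangent bundle $T^{\log}$ with $\bE_h^\vee$. The zero section $q$ lands in the open set $G\subset\barX$ where $\barX\to\barA_h$ is strict and smooth. For $h=1$ we take $\barX=\barE$, whose fan has rays $(1,k)$ for $k\in\bZ$.

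We will need the following standard finiteness property.

\begin{lem}\label{finite_cover}
A polyhedral cone contained in $|\Delta|$ is covered by finitely many cones of $\Delta$.
\end{lem}

\begin{proof}
Let the generators be $(N_i,N_iv_i)$, and write the form $N_i$ as a sum of squares $\sum_k l_{ik}^2$. The point with coefficients $c_i\ge0$ equals $(N',N'v)$, where $v\in\operatorname{im}N'$ minimizes $\sum c_i\,l_{ik}(v-v_i)^2$. By the Cauchy-Binet formula, $v$ is a convex combination of the solutions in $\operatorname{im}N'$ of maximal independent subsystems of the equations $l_{ik}(v-v_i)=0$ with $c_i>0$. Thus $v$ is bounded independently of the $c_i$.

Choose one bound $R$ for the given cone and for representatives $\kappa_j$ of the orbits in $\Delta$. If a point $(N',N'v)$ of the given cone lies in $\lambda\cdot\kappa_j$, then $\lambda$ is within $2R$ of $\ker N'$. This kernel is one of finitely many rational subspaces, and we may change $\lambda$ by any lattice vector in it. So $\lambda$ can be taken from a finite set.
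\end{proof}

\subsection{Stable maps}

Let $\barM_{g,n}(\barX)$ be the stack of log stable maps to the fibers of $\barX\to\barA_h$, in all curve classes. With its basic log structure, it represents log stable maps over fs log schemes. It is a disjoint union of proper Deligne-Mumford stacks. Its virtual class is defined by the obstruction theory $(R\pi_*f^*T^{\log})^\vee$ relative to $\mathfrak L=\Log_{\mathfrak M_{g,n}\times\barA_h}$, where $\mathfrak M_{g,n}$ is the stack of prestable curves. See \cite{gs,acmw} and \cite[\S2]{acgs}.

\begin{defn}
Let $\barM^q=\barM^q_{g,n}(\barX)$ be the preimage of the zero section under $\ev_1$, and let $[\barM^q]^{\vir}=q^![\barM_{g,n}(\barX)]^{\vir}$.
\end{defn}

Let $\overline C$ be a stable log curve over an Artinian $S$, with edge lengths $\ell_e\in\overline M_S$. A \emph{subdivision} of $\overline C$ is a decomposition of each $\ell_e$ as an ordered sum of non-zero elements of $\overline M_S$. Subdivisions correspond bijectively to log curves $C\to\overline C$ obtained by replacing nodes by chains of rational curves.

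\begin{lem}\label{no_tails}
The source of a log stable map to $\barX$ is a subdivision of its stabilization.
\end{lem}

\begin{proof}
Let $R$ be a rational component with exactly one node. The forms $f^*d\log y_j$ restrict to sections of $\omega_C|_R=\cO(-1)$, so they vanish and $R$ is contracted. By stability, $R$ carries at least two markings. Every unstable component of $C$ is therefore an unmarked rational curve with two nodes.
\end{proof}

\begin{prop}\label{vir_segre}
The map $\barM^q\to P$ is log unramified, and
\[
[\barM^q]^{\vir}=\{c(V)\cap s(\fC_{\barM^q})\}_{\dim P-gh}.
\]
\end{prop}

\begin{proof}
On $\ev_1^{-1}(G)$, the sequence
\[
0\to f^*T^{\log}(-p_1)\to f^*T^{\log}\to f^*T^{\log}|_{p_1}\to0
\]
shows in the usual way that the virtual class is also defined by $(R\pi_*f^*T^{\log}(-p_1))^\vee$, relative to $\mathfrak L\times_{\barA_h}G$. By base change \cite[Proposition 7.2]{bf}, \cite{manolache}, the same complex defines $[\barM^q]^{\vir}$ relative to $\mathfrak L$. Since $T^{\log}=\bE_h^\vee$, we have $R\pi_*f^*T^{\log}(-p_1)=V[-1]$. Thus $\barM^q\to\mathfrak L$ is unramified, its normal cone embeds in $V$, and $[\barM^q]^{\vir}$ is the intersection of this cone with the zero section.

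Subdivisions depend only on $\overline M_S$. Hence stabilization is log \'etale on the open substack of $\mathfrak M_{g,n}$ of curves as in Lemma \ref{no_tails}, and $\mathfrak L\to\Log_P$ is \'etale there. The normal cone is therefore $\fC_{\barM^q}$, and \eqref{segre} applies.
\end{proof}

\section{Homomorphisms of degenerating abelian varieties}

\begin{defn}
Let $\varphi$ be the map on first homology induced by a homomorphism of ppavs, and let $\varphi^\dagger$ be its adjoint for the symplectic forms. The \emph{degree} of the homomorphism is $\frac12\tr(\varphi\varphi^\dagger)$. Let $\sH=\sH_{g,h,d}$ be the stack of degree $d$ homomorphisms from a ppav of dimension $g$ to one of dimension $h$. Let $\barH$ be the normalization of $W$ in $\sH$.
\end{defn}

The map $\sH\to\cA_g\times\cA_h$ is representable, finite and unramified. Indeed, homomorphisms of abelian schemes are rigid and extend over discrete valuation rings, and their graphs are bounded in terms of $d$. For $h=1$ we have $\varphi\varphi^\dagger=d$, so $\sH_{g,1,d}=\wNL_{g,d}$.

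\subsection{Log homomorphisms}

For an fs log analytic space $S$, let $(S^{\log},\cO_S^{\log})$ be its Kato-Nakayama space \cite{kn}. At a point $\tilde s$ over $s$, the stalk of $\cO^{\log}_S$ is the polynomial ring over $\cO_{S,s}$ in the logarithms of lifts of a basis of $\overline M^{\gp}_{S,s}$. The monodromy group $\Hom(\overline M^{\gp}_{S,s},\bZ)$ acts on it by translating these logarithms.

The first homology of the universal ppav extends to a local system $\Lambda_g$ on $\barA_g^{\log}$. The period map extends to a map $\Lambda_g\to\bE_g^\vee\otimes\cO^{\log}$, with matrix $(I\ \tau)$ in a chart.

\begin{defn}
A \emph{log homomorphism} over $S\to W$ consists of a map of local systems $\varphi:\Lambda_g\to\Lambda_h$ on $S^{\log}$ and an $\cO_S$-linear map $a:\bE_g^\vee\to\bE_h^\vee$ which commute with the period maps. Its degree is the locally constant function $\frac12\tr(\varphi\varphi^\dagger)$.
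\end{defn}

This is a morphism of log Hodge structures in the sense of \cite{ku}. To write it in coordinates, fix $\tilde s\in S^{\log}$ and a chart $U\times U'$ centered at the image of $s$. For an integer matrix with $h\times g$ blocks
\[
\varphi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},
\qquad\text{put}\qquad
a_\varphi=\alpha+\tau'\gamma,\quad b_\varphi=\delta^t-\tau\gamma^t,\quad F_\varphi=a_\varphi\tau-\beta-\tau'\delta .
\]
For a homomorphism of ppavs, $a_\varphi$ and $b_\varphi$ are the derivatives of the homomorphism and of its dual.

Call $\varphi$ \emph{admissible} if the first $r'$ rows and the first $r$ columns of $\gamma$ vanish. Then $a_\varphi$, $b_\varphi$ and $\tau'\gamma\tau$ are holomorphic on $U\times U'$, so
\begin{equation}\label{F_linear}
F_\varphi=\alpha\tau-\tau'\delta+(\text{holomorphic}).
\end{equation}

\begin{lem}\label{matrix_form}
The following are equivalent.
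\begin{enumerate}[(i)]
\item $\varphi$ is the stalk at $\tilde s$ of a log homomorphism defined near $s$.
\item $a\,(I\ \tau)=(I\ \tau')\,\varphi$ in $\cO^{\log}_{S,\tilde s}$ for some matrix $a$ over $\cO_{S,s}$.
\item $\varphi$ is admissible and $F_\varphi=0$ in $\cO^{\log}_{S,\tilde s}$.
\end{enumerate}
In this case $a=a_\varphi$ determines $\varphi$, and $\alpha N=N'\delta$ for all $(N,N')$ in the image of $\sigma_s$.
\end{lem}

\begin{proof}
The equation in (ii) says that $a=a_\varphi$ and $F_\varphi=0$, so (i) and (iii) each imply (ii). Assume (ii). Applying monodromy gives $N'\gamma=0$ and $aN=N'\delta$ on the image of $\sigma_s$. This image meets the relative interior of $\sigma\times\sigma'$, so the first $r'$ rows of $\gamma$ vanish. The last $h-r'$ rows of $aN=N'\delta$ read $(\alpha_2+\tau'_{22}\gamma_2)N=0$, where $\tau'_{22}$ is the lower right block. Taking imaginary parts at $s$ gives $\gamma N=0$. This proves (iii) and $\alpha N=N'\delta$.

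The three relations $N'\gamma=0$, $\gamma N=0$ and $\alpha N=N'\delta$ say that $\varphi$ commutes with monodromy. So $\varphi$ and the identity in (ii) extend over the fiber of $S^{\log}\to S$, and hence over a neighborhood of $s$. This is (i).

Finally, suppose $c_1+\tau'c_2=0$ with $c_1,c_2\in\bZ^h$. Then $N'c_2=0$, and taking imaginary parts as above gives $c_1=c_2=0$. The period map is thus injective, and $a$ determines $\varphi$.
\end{proof}

\subsection{Local structure}

In this section we prove:

\begin{prop}\label{structure}
The embedding $\sH\subset\barH$ is toroidal, and the analytification of $\barH$ represents log homomorphisms of degree $d$ on fs log analytic spaces over $W$. The map $\barH\to W$ is log unramified. The map of bundles on $\barH$
\[
\Sym^2\bE_g^\vee\oplus\Sym^2\bE_h^\vee\to V=\mathcal{H}om(\bE_g,\bE_h^\vee),\qquad(\xi,\xi')\mapsto a\xi-\xi'b^t,
\]
where $b$ is the derivative of the dual homomorphism, has locally constant rank. Its image $\cN$ is the normal bundle of the unramified local complete intersection morphism $\barH\to\Log_W$. We put $\Ob=V/\cN$.
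\end{prop}

We start in the interior. Let $\mathfrak H_g$ denote the Siegel upper half space.

\begin{lem}\label{interior_smooth}
The scheme $Y_\varphi=\{F_\varphi=0\}\subset\Sym_g(\bC)\times\Sym_h(\bC)$ is smooth at its points in $\mathfrak H_g\times\mathfrak H_h$.
\end{lem}

\begin{proof}
Let $L=\ker(I\ \tau)$ and $L'=\ker(I\ \tau')$. The equation $F_\varphi=0$ says that $\varphi(L)\subset L'$. As $L$ and $L'$ are Lagrangian, this is equivalent to $\varphi^\dagger(L')\subset L$. So $Y_\varphi$ is open in the scheme of Lagrangians in $\bC^{2g}\oplus\bC^{2h}$ preserved by
\[
\iota(x,x')=(x,-x')\qquad\text{and}\qquad\psi(x,x')=(-\varphi^\dagger x',\varphi x).
\]
The map $\psi$ is infinitesimally symplectic. At a point of $Y_\varphi$ in $\mathfrak H_g\times\mathfrak H_h$ it commutes with the complex structure, so it is skew for a definite form, and hence semisimple. Since $\iota\psi\iota=-\psi$, the algebraic group generated by $\iota$ and $\exp(\bC\psi)$ has a torus as its identity component. Its fixed scheme on the Lagrangian Grassmannian is therefore smooth \cite{iversen}.
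\end{proof}

In particular, $\sH$ is smooth. Now let $S$, $\tilde s$ and $\varphi$ satisfy the conditions of Lemma \ref{matrix_form}. Put $T=T_g\times T_h$ and
\[
\sigma_\varphi=\{(N,N')\in\sigma\times\sigma':\alpha N=N'\delta\}.
\]
Let $W_\varphi$ be the preimage of $U\times U'$ in the toric variety $T(\sigma_\varphi)$. The map $W_\varphi\to U\times U'$ is a log \'etale monomorphism of fs log spaces. Since $\sigma_s$ maps into $\sigma_\varphi$, the germ of $S$ lifts uniquely to $W_\varphi$. Let $z$ and $\tilde z$ be the images of $s$ and $\tilde s$.

By \eqref{F_linear}, the branch of $F_\varphi$ at $\tilde z$ is holomorphic near $z$. Let $Z\subset W_\varphi$ be the germ at $z$ of its zero scheme, with the induced log structure. By Lemma \ref{matrix_form}, $Z$ carries a log homomorphism, and the given one is its pullback along $S\to Z$. We call $Z$ the \emph{local model} of $(S,\tilde s,\varphi)$.

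\begin{lem}\label{local_model}
The embedding $Z\subset W_\varphi$ is the product of a toric germ with a closed embedding of smooth germs. The map of germs $Z\to U\times U'$ is finite.
\end{lem}

\begin{proof}
Write $T=T_0\times T_1$, where $\Lie T_0$ is spanned by $\sigma_\varphi$. Then $T(\sigma_\varphi)=T_0(\sigma_\varphi)\times T_1$. By admissibility, the polynomial $F_\varphi$ on $\Lie T$ is invariant under translation by $\Lie T_0$. Put $Y_1=Y_\varphi\cap\Lie T_1$, and identify $T_1$ locally with $\Lie T_1$ using $\tilde z$. Then
\[
Y_\varphi=\Lie T_0\times Y_1,\qquad\text{and $Z$ is a germ of }T_0(\sigma_\varphi)\times Y_1 .
\]
Let $\eta\in Y_1$ be the image of $z$. The lower right blocks of $\eta$ are those of $(\tau,\tau')$ at the center of the chart, so they have positive definite imaginary parts. Choose $(N,N')\in\sigma_\varphi$ in the relative interior of $\sigma\times\sigma'$. For $t\gg0$, the point $\eta+it(N,N')\in Y_\varphi$ lies in $\mathfrak H_g\times\mathfrak H_h$. By Lemma \ref{interior_smooth}, $Y_1$ is smooth at $\eta$.

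Let $\chi_{ij}$ be the characters $\be(\alpha\tau-\tau'\delta)_{ij}$ of $T$. The dual cone of $\sigma_\varphi$ is generated by that of $\sigma\times\sigma'$ and the $\chi_{ij}^{\pm1}$. So the coordinate ring of $T(\sigma_\varphi)$ is finite over the ring obtained from that of $T(\sigma\times\sigma')$ by adjoining the $\chi_{ij}^{\pm1}$. On $Z$, each $\chi_{ij}$ equals a unit pulled back from $U\times U'$, by \eqref{F_linear}. This gives finiteness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
We work over the chart $U\times U'$. A local model $Z$ is log smooth, hence normal with dense interior. Its interior embeds as an open subset of $\sH$, because the branches of $\sH$ are the schemes $\{F_\varphi=0\}$. As $\barH$ is finite over $W$ and $Z$ is normal, this embedding extends to a map $Z\to\barH$. This is a finite map between normal germs of the same dimension which is injective on the interior. It is therefore an isomorphism of germs.

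Every point $x\in\barH$ is obtained in this way. Choose a disc $\mathbb D\to\barH$ centered at $x$, with $\mathbb D\setminus0$ mapping to $\sH$, and give it the log structure of the origin. The homomorphism over $\mathbb D\setminus0$ has a matrix $\varphi$ which commutes with the monodromy $(N,N')$, and $(N,N')$ is in the relative interior of $\sigma\times\sigma'$. So $\varphi$ is admissible, and defines a log homomorphism over $\mathbb D$ by Lemma \ref{matrix_form}. The map $\mathbb D\to Z\to\barH$ through its local model agrees with the given one away from $0$, so it sends $0$ to $x$.

Thus $\barH$ is toroidal. The log homomorphisms on the local models agree on $\sH$, so they glue. By construction, every log homomorphism of degree $d$ is locally pulled back from the resulting one.

To see that the classifying map is unique, let $j:S\to\barH$ be a $W$-morphism inducing $\varphi$. Identify the germ of $\barH$ at $j(s)$ with its own local model at the image of $\tilde s$. The matrix there is again $\varphi$, so this model lies in $W_\varphi$, and $j$ becomes the unique lift $S\to W_\varphi$. Hence $j$ is the map constructed above.

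Finally, $W_\varphi\to\Log_W$ is \'etale. By Lemma \ref{local_model}, $Z\subset W_\varphi$ is a regular embedding, and $dF_\varphi$ has constant rank along $Z$, with image the normal bundle. We conclude by the identity $dF_\varphi=a_\varphi\,d\tau-d\tau'\,b_\varphi^t$. The maps $a$ and $b$ are holomorphic on $\barH$, hence algebraic.
\end{proof}

\begin{cor}\label{scalar}
On the components of $\barH$ where $\varphi\varphi^\dagger$ is a positive integer $m$, the bundle $\cN$ is the kernel of the surjection $V\to\wedge^2\bE_h^\vee$ given by $v\mapsto va^t-av^t$. If $h=1$ and $d\ge1$, then $\Ob=0$ and $\barH=\bNL_{g,d}$.
\end{cor}

\begin{proof}
We have $ab=m$. So $a$ is surjective, as is the map to $\wedge^2\bE_h^\vee$, and $\cN$ lies in its kernel. Conversely, if $va^t$ is symmetric, then $v=a\xi$ for the symmetric matrix
\[
\xi=m^{-1}(bv+v^tb^t)-m^{-2}\,bva^tb^t .
\]

Let $h=1$. Then $\Ob=\wedge^2\bE_1^\vee=0$, and $\bE_1$ is a direct summand of $\bE_g$ on $\barH$. So $\bE_1$ has degree zero on any complete curve in a fiber of $\barH\to\barA_g$. As $\bE_1$ is ample on $\barA_1$, there are no such curves. Moreover, automorphism groups in $\barA_1$ act faithfully on $\bE_1$, so $\barH\to\barA_g$ is representable. It is therefore finite, and $\barH$ is the normalization of $\barA_g$ in $\wNL_{g,d}$.
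\end{proof}

\subsection{The Torelli pullback}

Let $C_0$ be a stable pointed curve with dual graph $\Gamma$, and take a chart of $\barA_g$ centered at $\Tor_n(C_0)$. The vanishing cycle of an oriented edge $e$ has a class $m_e\in\bZ^r\subset\bZ^g$, which is zero if $e$ is a bridge and primitive otherwise. By the Picard-Lefschetz formula, the map induced by $\Tor_n$ on cones is
\begin{equation}\label{PL}
(\ell_e)_e\mapsto N=\sum_e\ell_e\,m_em_e^t .
\end{equation}

\begin{lem}\label{saturated}
The second Voronoi and perfect cone compactifications are adapted. For any adapted compactification, $\Tor_n$ is integral and saturated.
\end{lem}

\begin{proof}
The Torelli map extends to both compactifications, and the cone spanned by the $m_em_e^t$ belongs to both decompositions \cite{namikawa,ab,mv}. We recall why it is smooth. Contracting a bridge, or one edge of a two-edge cut, does not change the cone, so we may assume that $\Gamma$ is 3-edge-connected. By Menger's theorem, each edge $e$ is then the only common edge of two cycles $c,c'$ (with $c=c'$ if $e$ is a loop). The integral functional $N\mapsto c^tNc'$ is $\pm1$ on $m_em_e^t$ and zero on the other generators. The generators are thus part of a lattice basis.

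Now let $\barA_g$ be adapted, so that the cone $\sigma$ of the chart is smooth. A rank one form spans an extremal ray of the cone of all semidefinite forms. Hence each non-zero $m_em_e^t\in\sigma$ is the primitive generator of a ray of $\sigma$. All rays occur, since the image of \eqref{PL} meets the relative interior of $\sigma$. The dual map of monoids is therefore a product of diagonal maps $\bN\to\bN^k$ with $k\ge1$, and of one map $0\to\bN$ for each bridge. These maps are integral and saturated.
\end{proof}

\begin{defn}
Let $\cK=\barM_{g,n}\times_{\barA_g}\barH=P\times_W\barH$ be the ordinary fiber product.
\end{defn}

Base change along an integral and saturated morphism preserves fs log structures \cite{ogus}. So $\cK$ is also the fs fiber product. It is finite and log unramified over $P$.

\begin{prop}\label{gysin}
The cone $\fC_\cK$ is a closed subcone of $\cN$, and $\Tor_n^![\barH]=0_\cN^![\fC_\cK]$.
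\end{prop}

\begin{proof}
We restrict everything to the smooth locus of $\barA_g$. Let $\cL\subset\Log_W$ be an open substack of finite type containing the interior of $W$ and the image of $\barH$. Form the diagram of ordinary fiber products
\[
\xymatrix{
\cK\ar[r]\ar[d]&\cP\ar[r]\ar[d]&P\ar[d]\\
\barH\ar[r]^{j}&\cL\ar[r]&W.
}
\]
With its tautological log structure, $\cL$ is log \'etale over $W$, and $j$ is strict. By Lemma \ref{saturated}, the right square is also an fs fiber square, so $\cP\to P$ is log \'etale. This has two consequences.

First, the normal cone of the strict map $\cK\to\cP$ is $\fC_\cK$. It therefore embeds in the normal bundle $\cN$ of $j$.

Second, $\cP$ is log smooth, so it is reduced and contains the interior of $P$ as a dense open substack. The class $\Tor_n^![\cL]$ has dimension $\dim\cP$ and agrees with $[\cP]$ on this open substack. Hence $\Tor_n^![\cL]=[\cP]$.

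Gysin maps commute \cite{kresch,manolache}, so
\[
\Tor_n^![\barH]=\Tor_n^!\,j^![\cL]=j^!\,\Tor_n^![\cL]=j^![\cP]=0^!_\cN[\fC_\cK].\qedhere
\]
\end{proof}

\section{Comparison to stable maps}

\subsection{Abel's theorem}

Let $\cC\to B$ be the Kuranishi family of a stable pointed curve $C_0$. Let $\wt\cC$ be its universal cover, and let $\tilde p$ be a lift of the section $p_1$. Our chart of $\barA_g$ gives a column $\omega$ of $g$ relative dualizing differentials with period matrix $(I\ \tau)$. On smooth fibers of $\wt\cC$, the integral $u=\int_{\tilde p}\omega$ is well defined modulo the periods $m_e\in\bZ^r$.

Near a node $xx'=t_e$, we have
\[
\omega=\frac{m_e}{2\pi i}\,\frac{dx}{x}+d(\text{holomorphic}).
\]
Integrating outwards from $\tilde p$, we see that $u_i$ is holomorphic on $\wt\cC$ for $i>r$, and that $\be(u)$ is a section of $(M^{\gp}_{\wt\cC})^g$. The tropicalization of $\be(u)$ vanishes at the vertex carrying $\tilde p$, and has slope $m_e$ along $e$.

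For admissible $\varphi$, the vector $\tau'\gamma u$ is holomorphic. We may thus define a section of $(M^{\gp})^h$ on $\wt\cC\times U'$ by
\[
y_\varphi=\be(a_\varphi u)=\be(\alpha u)\,\be(\tau'\gamma u).
\]
A deck transformation represented by a cycle $c=(c_1,c_2)\in\bZ^g\oplus\bZ^g$ adds $c_1+\tau c_2$ to $u$. Therefore
\begin{equation}\label{transformation}
c^*y_\varphi=\be(F_\varphi c_2)\,\be\big(\tau'(\gamma c_1+\delta c_2)\big)\,y_\varphi,\qquad d\log y_\varphi=2\pi i\,a_\varphi\omega .
\end{equation}

Let $(S,s)\to P$ be a germ of fs log analytic space, with charts centered at the image of $s$. Let $C\to S$ be a log curve whose stabilization is the induced stable curve, and whose fibers are as in Lemma \ref{no_tails}. Let $\wt C$ be the pullback of $\wt\cC$ to $C$. A \emph{quasi-periodic function} on $C$ is a section $y$ of $(M^{\gp}_{\wt C})^h$ with $y(\tilde p)=1$, such that each deck transformation multiplies $y$ by $\be(\tau'\lambda)$ for some $\lambda\in\bZ^h$.

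\begin{prop}\label{abel}
The map $\varphi\mapsto y_\varphi$ is a bijection from log homomorphisms over $(S,s)$ to quasi-periodic functions on $C$.
\end{prop}

\begin{proof}
The map is well defined and injective by \eqref{transformation} and Lemma \ref{matrix_form}. Let $y$ be quasi-periodic. Then $d\log y$ descends to $C$, so it equals $2\pi i\,a\omega$ for a matrix $a$ over $\cO_{S,s}$.

Let $\Sigma$ be the fiber of $C^{\log}\to S^{\log}$ over $\tilde s$. It is a closed connected surface, and $H_1(\Sigma,\bZ)$ is the stalk of $\Lambda_g$, because the Kato-Nakayama space of a versal family is a fiber bundle \cite{no}. On the universal cover of $\Sigma$, both $u$ and $v=\frac1{2\pi i}\log y$ are vectors of sections of $\cO_C^{\log}$. We normalize them to vanish along $\tilde p$. The relative differential of $v-au$ is zero.

The kernel of the relative differential on $\cO^{\log}_C$ is $\cO_S^{\log}$. This is clear at smooth points. At a node, a section is a polynomial $\sum_{j\le k}f_j(\log x)^j$, where each $f_j$ has a unique expansion in $1$, $x^i$ and $x'^i$ ($i>0$) with coefficients in $\cO^{\log}_S$. The operator $x\,d/dx$ multiplies these monomials by $0$, $i$ and $-i$. If it kills the section, then $f_k$ is constant, and the constant term of the coefficient of $(\log x)^{k-1}$ gives $kf_k=0$. The claim follows.

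Hence $v=au$. Continuation along a cycle $c\in H_1(\Sigma,\bZ)$ adds $(I\ \tau)c$ to $u$. By quasi-periodicity, it adds $(I\ \tau')\varphi(c)$ to $v$, for a unique $\varphi(c)\in\bZ^{2h}$. Thus $a(I\ \tau)=(I\ \tau')\varphi$. By Lemma \ref{matrix_form}, $\varphi$ is a log homomorphism, and $y=\be(au)=y_\varphi$.
\end{proof}

\begin{rem}\label{rem_logav}
A quasi-periodic function is the expression in a chart of a pointed map from $C$ to the log abelian variety of \cite{kkn}. Propositions \ref{structure} and \ref{abel} thus show that $\cK$ is the moduli space of pointed maps of degree $d$ from \emph{stable} log curves to log abelian varieties. In this form, the Cartesian diagram of \cite{gl} does extend to the boundary.
\end{rem}

A log stable map $f:C\to\barX$ with $f(p_1)=q$ lifts to a map $\wt C\to\wt X$, and its fiber coordinates form a quasi-periodic function. The associated log homomorphism is independent of the charts, because $a$ is the transpose of $f^*:\bE_h\to\bE_g$.

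Let $\barM^q_d=\barM^q_{g,n}(\barX,d)$ be the open and closed substack of $\barM^q$ where this log homomorphism has degree $d$. For smooth targets, $\varphi=f_*$, and $d$ is the degree of the polarization on $C$. For $h=1$, $\varphi$ is induced by the map from $\Sigma$ to the Kato-Nakayama torus of the target, so $d$ is the usual degree of $f$.

Proposition \ref{structure} now gives an analytic log morphism $\barM^q_d\to\barH$ over $W$. Its underlying map is algebraic by GAGA, as $\barH\to W$ is finite and the components of $\barM_d^q$ are proper. The map on log structures is algebraic because $M^{\gp}_{\barH}$ is generated by units and by $M_W^{\gp}$. We obtain a morphism over $P$,
\[
\rho:\barM^q_d\to\cK .
\]
For $h=n=1$ and curves of compact type, it is the map of \cite{gl}.

\subsection{Lifting to stable maps}

Let $S$ be an Artinian fs log scheme with closed point $s$. A map $S\to\cK$ gives a stable log curve $\overline C$ and a log homomorphism $\varphi$. For each $\theta\in\sigma_s$, with image $(N,N')\in\sigma\times\sigma'$, the function $y_\varphi$ tropicalizes to a map from the metrized dual graph of the universal cover of $\overline C$ to $\{N'\}\times\bR^h$. Its slope along $e$ is $\alpha m_e$.

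The image lies in $|\Delta|$. Indeed, the $m_e$ with $\theta(\ell_e)>0$ lie in the image of $N$ by \eqref{PL}, and $\alpha N=N'\delta$.

We call a subdivision of $\overline C$ \emph{compatible} if, for each vertex and each edge of the subdivided graph, one cone of $\Delta$ contains its image for all $\theta$.

\begin{lem}\label{lifting}
A map $S\to\cK$ lifts to $\barM^q_d$ if and only if $\overline C$ has a compatible subdivision. The lift is then unique up to unique isomorphism. In particular, $\rho$ is log \'etale.
\end{lem}

\begin{proof}
We first work analytically. By Lemma \ref{no_tails} and Proposition \ref{abel}, a lift consists of a subdivision $C$ and a stable map $f:C\to\barX$ with fiber coordinates $y_\varphi$. A log map to a toric variety is determined by the pullbacks of the characters. Given sections of $M^{\gp}$ arise in this way exactly when they send the cone of each point into a cone of the fan. So $f$ is unique for given $C$, and, stability aside, it exists exactly when $C$ is compatible. Here \eqref{transformation} shows that $\wt C\to\wt X$ descends to $C$, and that the log homomorphism of the resulting map is $\varphi$.

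Take $\theta$ in the interior of $\sigma_s$. Each vertex and each open edge of a compatible subdivision maps into the relative interior of a cone of $\Delta$ which does not depend on $\theta$. Consider a new vertex and its two edges. If their three cones coincide, then the rational component maps into one torus orbit of $\wt X$, so it is contracted, and the vertex can be deleted without losing compatibility. Otherwise the component meets two orbits, and is not contracted.

Thus every compatible subdivision can be made stable. The new vertices of a stable one are exactly the points of the open edges of $\overline C$ at which the cone changes. This determines the new edge lengths at every interior $\theta$, and hence in $\overline M_S$.

It remains to see that $f$ is algebraic. This holds for the underlying map by GAGA, and for the map on the constructible sheaves $\overline M$. Let $m$ be an algebraic section of $f^*M_{\barX}$ on an affine \'etale $O\to C$. After shrinking $O$, its image is $wm'$, with $m'$ an algebraic section of $M_C$ and $w$ an analytic unit. Complete $O$ to a scheme $\overline O$ finite over $C$.

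On each branch at a point of $\overline O\setminus O$, the section $m$ differs by an algebraic unit on the punctured branch from an algebraic section of $f^*M^{\gp}_{\barX}$ defined near the image of that point in $C$. This is because the generization maps of $\overline M^{\gp}$ are surjective. The image of the latter section is an algebraic section times an analytic unit, both defined at that point. So $w$ is meromorphic on $\overline O$, and it is algebraic by GAGA.

Finally, the criterion involves only $\overline M_S$. It is unchanged by strict thickenings, so $\rho$ satisfies the infinitesimal criterion for log \'etaleness.
\end{proof}

\begin{prop}\label{alteration}
The morphism $\rho$ is proper, is an isomorphism over $\cA_h$, and satisfies the hypothesis of Lemma \ref{invariance}(b).
\end{prop}

\begin{proof}
Let $x\in\cK$. The function $y_\varphi$ constructed at $x$ is defined over an analytic neighborhood $\Omega$ of $x$. We may use it in the existence part of Lemma \ref{lifting} at all points of $\Omega$.

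For each edge $e$ of the curve at $x$, choose a lift to the universal cover. The tropicalization of $y_\varphi$ maps the cone
\[
\{(\theta,t):\theta\in\sigma_x,\ 0\le t\le\theta(\ell_e)\}
\]
linearly to $|\Delta|$. By Lemma \ref{finite_cover}, $\Delta$ induces a finite rational subdivision of this cone. Choose a subdivision of $\sigma_x$ in which the projection of every resulting cone is a union of cones. Over each cone of this subdivision, the edge $e$ is cut by rational linear functions $0=t_0\le\dots\le t_j=\ell_e$ into pieces which each map to one cone of $\Delta$. The same then holds for all lifts of $e$, by \eqref{transformation}.

Let $k$ be a common denominator of these functions. Let $\cK'$ be the resulting log alteration of an \'etale neighborhood of $x$. For an Artinian $S\to\cK'$ over $\Omega$, the differences $t_i-t_{i-1}$ lie in $\overline M_S$, and the non-zero ones form a compatible subdivision. (If there are no edges, compatibility holds because $\sigma'\times\{0\}\in\Delta$.) By Lemma \ref{lifting}, the map
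\[
\rho':\barM'=\barM^q_d\times^{\fs}_\cK\cK'\to\cK'
\]
is an equivalence on Artinian fs points over $\Omega$.

It follows that $\rho'$ is strict over $\Omega$. Indeed, let $\mu$ be the induced map from a point of $\barM'$ to its image, both with their induced log structures. Existence of lifts gives a map from the image to $\barM'$, and uniqueness shows that this map is inverse to $\mu$. A strict map which is an equivalence on Artinian points is \'etale, and bijective on points and on stabilizers. So $\rho'$ is an isomorphism over $\Omega$.

By Lemma \ref{invariance}(a), the preimage under $\rho$ of a small compact neighborhood of $x$ is compact. As $\cK$ is proper, $\barM^q_d$ has finitely many components, and $\rho$ is proper. The locus in $\cK'$ over which $\rho'$ is not an isomorphism is then Zariski closed. Its image is closed and misses $x$, so we may remove it.

Over $\cA_h$ we have $\Delta=\{0\}$, and the trivial subdivision is always compatible. The argument above then applies with $\cK'=\cK$.
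\end{proof}

\subsection{Virtual classes}

Since $\rho$ is log \'etale, Proposition \ref{gysin} gives closed embeddings $\fC_{\barM^q_d}\subset\rho^*\fC_\cK\subset\cN$.

\begin{defn}\label{def_red}
The \emph{reduced class} is $[\barM^q_d]^{\red}=0_\cN^![\fC_{\barM^q_d}]$.
\end{defn}

By \eqref{segre}, this is the virtual class of any perfect obstruction theory relative to $\mathfrak L$ with obstruction bundle $\cN$. For positive multiples of the minimal curve class, $\varphi\varphi^\dagger$ is a scalar, and Corollary \ref{scalar} identifies $\cN$ with the kernel of the semiregularity map $V\to\wedge^2\bE_h^\vee$. In that case we recover the usual reduced class.

\begin{proof}[Proof of Theorem \ref{thm_general}]
The assertions about $\rho$ follow from Lemma \ref{lifting}, Proposition \ref{alteration} and Lemma \ref{invariance}. The last of these also gives $\rho_*s(\fC_{\barM^q_d})=s(\fC_\cK)$. Over each component of $\barH$, equation \eqref{segre} and Proposition \ref{gysin} yield
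\[
\rho_*[\barM^q_d]^{\red}=\{c(\cN)\cap s(\fC_\cK)\}_{\dim P-\operatorname{rk}\cN}=0_\cN^![\fC_\cK]=\Tor_n^![\barH].
\]
By Proposition \ref{vir_segre} and \eqref{segre}, we may compute the virtual class using the embedding $\fC_{\barM^q_d}\subset\cN\subset V$. The excess intersection formula gives
\[
[\barM^q_d]^{\vir}=\ctop(\Ob)\cap[\barM^q_d]^{\red},
\]
and the second identity follows from the first.
\end{proof}

Theorem \ref{thm_classes} is the case $h=n=1$, by Corollary \ref{scalar}.

\begin{proof}[Proof of Theorem \ref{thm_spaces}]
Only the statements depending on $d$ remain. Consider a point of $\cK$ with nodal target. Then $\gamma=0$ and $\alpha\delta^t=ab=d$. The slopes $s_e=\alpha m_e$ form an integral flow on the dual graph, since the vanishing cycles around a component sum to zero. By \eqref{PL},
\[
\sum_e\ell_es_e^2=\alpha N\alpha^t=N'\delta\alpha^t=d\cdot N' .
\]
Write the flow as a sum of cycles directed along it. Each cycle $c$ winds $k_c\ge1$ times around the circle $\bR/N'\bZ$, where $k_cN'=\sum_{e\in c}\ell_e|s_e|$. The displayed equation says that $\sum_ck_c=d$.

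If $d=1$, then a single cycle maps isometrically onto the circle, and all other edges are contracted. Every vertex, including the one carrying $p_1$, has the same image as some vertex of this cycle. The origin is thus the image of a vertex of the cycle, and the trivial subdivision is compatible. The proof of Proposition \ref{alteration} applies with $\cK'=\cK$, so $\rho$ is an isomorphism.

Let $d\ge2$. Let $C_0\in\barM_g$ be the union of a nodal cubic $E_0$ and a smooth curve $C_1$ of genus $g-1$, meeting at one point. If $\barM_d^q$ were pulled back from $\barM_g$, its fibers over all points of $\barM_{g,1}$ above $C_0$ would be isomorphic. We show that they are not.

First let $p_1$ be a smooth point of $C_0$. There are finitely many $x\in\cK$ over $(C_0,p_1)$. If the target at $x$ is smooth, then $\rho^{-1}(x)$ is a point. If it is nodal, then both vertices map to the origin, and the loop winds $j\ge1$ times around the circle. Cutting the loop into $j$ equal parts is compatible, so $\cK'$ can be taken to be a root stack, with no subdivision of $\sigma_x$. Again $\rho^{-1}(x)$ is a point. The fiber over $(C_0,p_1)$ is therefore finite.

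Next, take the connected \'etale cover of $E_0$ by a cycle of $d$ rational curves, with the pulled back log structure. Mark a preimage of the origin. Attach $C_1$ at a smooth point $w$ of another component, and contract it. As $w$ varies, we obtain infinitely many log stable maps. All of them stabilize to the point of $\barM_{g,1}$ given by $C_0$ and the node of $E_0$, so the fiber over this point is infinite.
\end{proof}

\begin{rem}
The unpointed Torelli pullback is determined as well. The projection $\pi:\cK\to\barM_g\times_{\barA_g}\barH$ is flat, so $\Tor_n^![\barH]=\pi^*\Tor_0^![\barH]$. For $n=1$, let $\psi$ be the cotangent class on $\barM_{g,1}$. Theorem \ref{thm_general} then gives
\[
\pi_*\rho_*\big(\psi\cap[\barM^q_{g,1}(\barX,d)]^{\red}\big)=(2g-2)\,\Tor_0^![\barH_{g,h,d}].
\]
\end{rem}

\end{document}
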